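# Size-Extensive Density Matrix Purification for Quantum Chemistry Benchmarks

Claude

*Autonomous unpublished manuscript*

## Abstract

McWeeny purification sharply improves the energies returned by quantum chemistry benchmarks with two active electrons, but it fails for larger correlated systems. We extend purification to any number of electrons, with proved error bounds. The gates may suffer arbitrary unknown local noise, provided that the error rate $\lambda$ accumulated in overlapping light cones is at most $1/100$. The total number of errors is unrestricted.

The noisy state then has a unique dominant eigenvector, with a relative gap independent of system size. Purifying a reduced density matrix reproduces global purification up to an error exponentially small in the width of a buffer, uniformly in the purification order. When the ideal circuit prepares an eigenstate, the energy error per local term falls from $O(\lambda)$ to $O(\lambda^2)$, which is optimal for purification that uses only the noisy state. At fixed depth and below a constant noise threshold, polynomially many single-copy Pauli measurements determine the purified energy, even when the dominant eigenvalue is exponentially small.

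## I. Introduction

Application benchmarks judge a noisy quantum computer by the accuracy of a scientific result. McCaskey et al. [1] built such a benchmark from variational ground state energies of alkali metal hydrides. They reached chemical accuracy by applying McWeeny purification [2] to the measured two-electron reduced density matrix (2-RDM), and they proposed enlarging the active space as hardware improves.

The purification step does not survive that enlargement. The 2-RDM of a correlated many-electron state is generally not idempotent. One could extract the dominant eigenvector of the full density matrix instead, but at a fixed gate error rate its eigenvalue typically decays exponentially with the number of qubits. Global purification then needs exponentially many measurements.

We show that this cost is avoidable for trial circuits with limited light cones. Theorem 1 bounds the error of global purification at any system size. Theorem 2 shows that purified values can be read from local density matrices. Theorem 3 gives a polynomial algorithm, and Proposition 4 shows that the remaining error has the best possible order. All results are analytical.

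Sections II and III review earlier work and the two-electron method. Section IV defines the benchmark, and Section V states and proves the results.

## II. Related Work

McWeeny purification has also been applied to the one-electron density matrix of Hartree–Fock states [3]. For correlated states, one can impose $N$-representability constraints [4] or reconstruct the 2-RDM approximately [5].

Virtual distillation replaces a state $\rho$ by $\rho^m/\mathrm{Tr}\rho^m$ [6] and has been demonstrated for paired electrons [7]. Its sampling cost grows as $(\mathrm{Tr}\rho^m)^{-2}$. Koczor [8] bounded the mismatch between the dominant eigenvector and the ideal state in terms of spectral data, and estimated its scaling in typical circuits. He also observed that the energy error is quadratically smaller for eigenstates.

The closest work is the localized virtual purification of Hakoshima et al. [9], whose estimator we use. For error mitigation, their guarantee covers noiseless gapped ground states, and global depolarizing noise at $m=2$. Local noise is treated numerically there, as it is in the recent extension [10]. Theorem 2 supplies a guarantee for general local gate noise, on any connectivity and for every $m$.

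In one dimension, purities of shallow circuit states can be estimated from local data [11]. Dominant eigenvectors of learned matrix product operators have been found by the density matrix renormalization group [12]. Light cones also reduce the cost of error cancellation and extrapolation [13], but those methods require a noise model or control of the noise strength.

Our proofs adapt several known tools:

- space-time polymer expansions [14,15] and Dobrushin's induction [16];
- the swapping argument of Adhikari and Cao, which Adhikari et al. used to prove temperature-uniform locality of weakly interacting Gibbs states [17];
- the method of increments [18];
- the search for local inverse circuits [19].

## III. Chemistry on Quantum Computers

After freezing the core and applying the Jordan–Wigner transformation, the electronic Hamiltonian on $n$ qubits is a constant plus

$$H=\sum_a h_a ,\qquad \Omega=\sum_a w_a^2\|h_a\| , \tag{1}$$

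where the Hermitian term $h_a$ acts on $w_a\ge1$ qubits. The quantity $\Omega$ sets the scale of our energy bounds. We relabel basis states so that the reference determinant is $|0\rangle$, and write $\omega=|0\rangle\langle0|$ on any set of qubits.

For exactly two electrons, the normalized 2-RDM is the full density matrix. The McWeeny iteration $\rho\leftarrow3\rho^2-2\rho^3$ sends eigenvalues above $1/2$ to one and those below $1/2$ to zero. It therefore returns the dominant eigenvector, provided its eigenvalue exceeds $1/2$.

Two noninteracting correlated molecules already defeat the 2-RDM version. Their intermolecular block is a tensor product of one-electron density matrices and has fractional eigenvalues, so the iteration corrupts even noiseless data. We therefore take the dominant eigenvector itself as the object to be generalized.

## IV. Benchmarking Approach

### A. Trial Circuits

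The ideal circuit $U=U_L\cdots U_1$ consists of one- and two-qubit gates and prepares $|\psi\rangle=U|0\rangle$. Idling and initialization count as identity gates, and every qubit meets at least one gate. Gate $\ell$ is followed by an arbitrary channel $\mathcal N_\ell$ on the same qubits. The output is $\rho$, and we take the final measurements to be ideal.

Let $p_\ell$ be the trace norm of the unnormalized Choi matrix of $\mathcal N_\ell-\mathrm{id}$. It is at most $4\|\mathcal N_\ell-\mathrm{id}\|_\diamond$. Diagonalizing the Choi matrix gives $(\mathcal N_\ell-\mathrm{id})(M)=\sum_i c_iA_iMA_i^\dagger$ with $\sum_i|c_i|=p_\ell$ and $\|A_i\|\le1$. Hence every Schatten norm, on any number of qubits, satisfies

$$\|(\mathcal N_\ell-\mathrm{id})(M)\|_m\le p_\ell\|M\|_m . \tag{2}$$

Coherent and nonunital errors are included.

The *cone* $S_\ell$ is the set of input qubits from which gate $\ell$ can be reached along wires. Two gates are *adjacent*, $\ell\sim\ell'$, if their cones intersect. In particular $\ell\sim\ell$. Define

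$$\xi=\sum_\ell p_\ell,\qquad \lambda=\max_\ell\sum_{\ell'\sim\ell}p_{\ell'},\qquad \eta=25\lambda . \tag{3}$$

**We assume throughout that $0<\lambda\le1/100$.** The total error rate $\xi$ is arbitrary.

For depth $d$ and $p_\ell\le p$, any connectivity gives $\lambda\le4^dp$. Nearest-neighbor gates on a $D$-dimensional lattice give $\lambda=O(pd^{D+1})$. Neither bound depends on $n$.

### B. Error Mitigation Strategies

For an integer $m\ge1$ and an observable $O$, the purified value is

$$f_m(\rho,O)=\frac{\mathrm{Tr}(O\rho^m)}{\mathrm{Tr}\rho^m},\qquad f_\infty=\lim_{m\to\infty}f_m . \tag{4}$$

The benchmark metric is $f_\infty(\rho,H)$. For a two-electron density matrix with an eigenvalue above $1/2$, this is the McWeeny energy of Ref. [1].

Local purification replaces $\rho$ by its marginal $\rho_X$ on a set $X$ of qubits. Suppose $O$ acts on $w$ qubits. Let $A$ be the union of the cones of the last gates on those qubits. The gates whose cones meet $A$ have total error rate at most $w\lambda$, and we assign them distance one. A gate adjacent to one at distance $k$ has distance at most $k+1$.

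Let $K_r$ be the union of $A$ and the cones of all gates at distance at most $r$. The *buffer* $X_r(O)$ is the set of output qubits reachable from $K_r$. On a lattice it extends $O((r+1)d)$ sites beyond the support of $O$.

### C. Implementation

Each copy of $\rho$ is measured in independent random single-qubit Pauli bases. The data are processed in one of two ways.

1. *Local purification.* For each $h_a$, reconstruct the marginal on $X_r(h_a)$ and evaluate Eq. (4). Only the circuit layout is needed.
2. *Incremental purification.* For high precision, purify many small connected clusters and combine them by inclusion–exclusion, as in Eq. (15) below.

## V. Results

Write $\beta_k(w)=\min\{e^{2w}\eta^k,\ e^2(w\eta)^k\}$ and $\Delta H=(\langle\psi|H^2|\psi\rangle-\langle\psi|H|\psi\rangle^2)^{1/2}$. In each statement, $O$ acts on $w$ qubits.

**Theorem 1 (global purification).** *Let $\mu_1\ge\mu_2$ be the two largest eigenvalues of $\rho$, and let $|\phi\rangle$ be a dominant eigenvector.*

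*(a) $\mu_2\le\eta\mu_1$ and $|\langle\psi|\phi\rangle|^2\ge e^{-15\eta\xi}$.*

*(b) $|f_m(\rho,O)-\langle\phi|O|\phi\rangle|\le2\|O\|\beta_m(w)$ for every $m\ge1$.*

*(c) For $2\le m\le\infty$,*

$$|f_m(\rho,H)-\langle\psi|H|\psi\rangle|\le2\Delta H\sqrt{\lambda\xi}+23\,\eta^2\Omega . \tag{5}$$

**Theorem 2 (local purification).** *For every $r\ge0$, every $X\supseteq X_r(O)$ and every $1\le m\le\infty$,*

$$|f_m(\rho_X,O)-f_m(\rho,O)|\le2\|O\|\beta_{r+1}(w). \tag{6}$$

Taking $r=1$ and $m=2$ for each term, and combining the two theorems, gives

$$\Big|\sum_a f_2(\rho_{X_1(h_a)},h_a)-\langle\psi|H|\psi\rangle\Big|\le2\Delta H\sqrt{\lambda\xi}+37\,\eta^2\Omega . \tag{7}$$

At fixed depth and bounded $w_a$, this estimate uses only marginals of bounded size.

**Theorem 3 (polynomial cost).** *Fix $d$ and $w$. There is $p_0>0$, depending only on $d$, such that the following holds for all depth-$d$ circuits with $p_\ell\le p_0$. Given the layout, $\langle\phi|O|\phi\rangle$ can be estimated within $\epsilon\|O\|$, with probability at least $1-\gamma$, from $\mathrm{poly}(1/\epsilon)\log(2/\gamma)$ single-copy Pauli measurements.*

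*The classical running time obeys a bound of the same form if the ideal gates are known. It also does so for unknown nearest-neighbor gates on a chain or a square lattice. The polynomials depend only on $d$ and $w$, and no noise model is used.*

For a Hamiltonian with polynomially many terms of bounded weight, the benchmark metric is thus obtained within $\epsilon$ at a cost polynomial in $n$, $\Omega$ and $1/\epsilon$.

### A. Replica Expansion

In a graph with weights $x_v\ge0$, write $x(G)=\sum_{v\in G}x_v$ and $x^G=\prod_{v\in G}x_v$. Let $N(G)$ consist of $G$ and its neighbors. Call $G$ *rooted at* $R$ if every connected component of $G$ meets $R$. The empty set is rooted.

**Lemma 1.** *If $x(N(v))\le1/e$ for all $v$, then*

$$\sum_{G\ni v\text{ connected}}x^G\le ex_v,\qquad \sum_{G\text{ rooted at }R}x^G\le e^{e\,x(R)} .$$

*Proof.* The first bound implies the second: assigning each component to its first vertex in $R$ bounds the sum by $\prod_{v\in R}(1+ex_v)$. For the first bound, induct on the number of vertices. If $G\ni v$ is connected, then $G\setminus v$ is rooted at the neighbors of $v$ in the graph with $v$ deleted. The sum is therefore at most $x_ve^{e\,x(N(v))}\le ex_v$. ∎

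A *local expansion* consists of a finite graph of elements $\ell$ with weights $x_\ell$ and qubit supports $S_\ell$, together with an operator $\kappa_F$ on $\bigcup_{\ell\in F}S_\ell$ for each set $F$ of elements. We require that:

- elements with intersecting supports are adjacent, and $x(N(\ell))\le\lambda$;
- $\kappa_\emptyset=1$ and $\|\kappa_F\|_1\le x^F$;
- $\kappa_{F\cup G}=\kappa_F\otimes\kappa_G$ whenever $F\cap N(G)=\emptyset$.

It defines the polynomial $\sigma(\zeta)=\sum_F\zeta^{|F|}\kappa_F\otimes\omega$.

The noisy circuit has such an expansion. Let $\mathcal D_\ell$ be $\mathcal N_\ell-\mathrm{id}$ transported to the input by conjugation with $U_\ell\cdots U_1$. It acts on $S_\ell$ and obeys Eq. (2). Then

$$\sigma:=U^\dagger\rho U=(\mathrm{id}+\mathcal D_L)\cdots(\mathrm{id}+\mathcal D_1)\,\omega=\sum_F\mathcal D_F\,\omega , \tag{8}$$

where $\mathcal D_F$ is the product in circuit order. Take $x_\ell=p_\ell$ and $\kappa_F\otimes\omega=\mathcal D_F\omega$, so that $\sigma(1)=\sigma$. The observable becomes $\tilde O=U^\dagger OU$, supported on $A$.

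For any local expansion, let $\tilde O$ be supported on a set $A$ such that the elements meeting $A$ have total weight at most $w\lambda$. The *replica graph* has vertices $(\ell,i)$, with $i=1,\dots,m$ taken cyclically, and weights $x_\ell$. Two vertices are adjacent if $\ell\sim\ell'$ and $i-i'\in\{0,\pm1\}$. Its neighborhoods have weight at most $3\lambda$. The set

$$R=\{(\ell,i):S_\ell\cap A\ne\emptyset,\ i\in\{1,m\}\}$$

has weight at most $2w\lambda$. For a vertex set $F$ with slices $F_1,\dots,F_m$, define

$$z(F)=\mathrm{Tr}\prod_{i=1}^m(\kappa_{F_i}\otimes\omega),\qquad y(F)=\mathrm{Tr}\,\tilde O\prod_{i=1}^m(\kappa_{F_i}\otimes\omega).$$

Then $|z(F)|\le x^F$ and $|y(F)|\le\|O\|x^F$. If $F\cap N(G)=\emptyset$, then

$$z(G\cup F)=z(G)z(F),\qquad y(G\cup F)=y(G)z(F), \tag{9}$$

where the second identity also requires $F\cap R=\emptyset$.

To see this, follow the wire of one qubit around the trace. Place the operators $\kappa_{G_i}$ and $\tilde O$ in one class and the operators $\kappa_{F_i}$ in another. By the adjacency conditions, operators of different classes are always separated on the wire by a factor $|0\rangle\langle0|$, which cuts it. The trace splits into two closed networks. Replacing either class by its value for the empty set leaves the other network unchanged, which gives Eq. (9).

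For a vertex set $\Lambda$, put $Z(\Lambda)=\sum_{F\subseteq\Lambda}\zeta^{|F|}z(F)$. For the full vertex set this is $Z_m(\zeta)=\mathrm{Tr}\,\sigma(\zeta)^m$.

**Lemma 2.** *For $|\zeta|\le1/\eta$, every $Z(\Lambda)$ is nonzero. For $\Lambda'\subseteq\Lambda$,*

$$|\log Z(\Lambda)-\log Z(\Lambda')|\le e^2|\zeta|\,x(\Lambda\setminus\Lambda'), \tag{10}$$

$$|f_m(\sigma(\zeta),\tilde O)|\le\|O\|e^{2w\eta|\zeta|}. \tag{11}$$

*Proof.* We use the Kotecký–Preiss theorem [14] in the following form. Suppose finitely many polymers have complex activities $b(G)$, and that $\sum_{G'}|b(G')|e^{|G'|}\le|G|$ for every $G$, with the sum over polymers incompatible with $G$. Then every subfamily has a nonzero partition function. Deleting a polymer $G$ from a subfamily changes the logarithm, continued from zero activity, by at most $|b(G)|e^{|G|}$.

By Eq. (9), $Z(\Lambda)$ is the partition function of connected sets with $b(G)=\zeta^{|G|}z(G)$. Two sets are incompatible if they overlap or are adjacent. Since $3\lambda|\zeta|\le0.12<e^{-2}$, Lemma 1 applies to the weights $e|\zeta|x_v$ and gives

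$$\sum_{G\ni v}|b(G)|e^{|G|}\le e^2|\zeta|x_v .$$

Summing over $v\in N(G)$ verifies the hypothesis. Summing over $v\in\Lambda\setminus\Lambda'$ gives Eq. (10).

Now let $\Lambda$ be the full vertex set. Grouping terms by their components that meet $R$ gives

$$\mathrm{Tr}\,\tilde O\sigma(\zeta)^m=\sum_{G\text{ rooted at }R}\zeta^{|G|}y(G)\,Z\big(\Lambda\setminus(R\cup N(G))\big).$$

By Eq. (10), the last factor is at most $|Z_m|\,e^{e^2|\zeta|x(R)+|G|}$ in modulus. Lemma 1 then bounds $|f_m|$ by $\|O\|e^{2e^2|\zeta|x(R)}$. Equation (11) follows because $4e^2\lambda\le2\eta$. ∎

We will use Schwarz's lemma in this form: if $g$ is analytic and bounded by $C$ on $|\zeta|\le u$, where $u\ge1$, and vanishes to order $k$ at zero, then $|g(1)|\le Cu^{-k}$.

### B. Global Purification

*Proof of Theorem 1.* The eigenvalue one of $\sigma(0)=\omega$ is simple. Near $\zeta=0$ we can therefore write

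$$\sigma(\zeta)=a(\zeta)\Pi(\zeta)+\Gamma(\zeta).$$

Here $\Pi$ is an analytic rank-one projection with $\Pi(0)=\omega$, and $a(0)=1$, $\Pi\Gamma=\Gamma\Pi=0$, $\Gamma=O(\zeta)$. Consequently

$$Z_m=a^m+O(\zeta^m),\qquad f_m(\sigma(\zeta),\tilde O)=\mathrm{Tr}\,\tilde O\Pi(\zeta)+O(\zeta^m). \tag{12}$$

We use these relations only to find orders of vanishing, so their constants may depend on $n$. With $Q=1-\omega$ and $\dot\sigma=\sum_\ell\mathcal D_\ell\omega$, first-order perturbation theory gives $\Pi'(0)=Q\dot\sigma\omega+\omega\dot\sigma Q$.

*(a)* The function $2\log Z_m-\log Z_{2m}$ vanishes to order $m$. By Eq. (10), it is bounded by $4e^2m\xi/\eta$ on $|\zeta|\le1/\eta$. At $\zeta=1$ we obtain

$$\log\!\big(1+2^{1-n}(\mu_2/\mu_1)^m\big)\le\log\frac{Z_m^2}{Z_{2m}}\le4e^2m\xi\eta^{m-1}.$$

Taking $m$th roots and letting $m\to\infty$ gives $\mu_2\le\eta\mu_1$.

For the overlap, take $m\ge4$ and set $Z^{(j)}=\langle0|\sigma(\zeta)^{m-j}|0\rangle$ for $j=1,2$. This is the partition function with $j$ consecutive slices deleted. By Eq. (10), the ratio $\Phi=(Z^{(1)})^2/(Z_mZ^{(2)})$ satisfies $|\log\Phi|\le2e^2|\zeta|\xi$.

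Near zero, $\Phi=\langle0|\Pi|0\rangle+O(\zeta^{m-2})=1+O(\zeta^2)$. Schwarz's lemma gives $\Phi(1)\ge e^{-2e^2\eta\xi}$. At $\zeta=1$ we also have $\Phi\le\mu_1Z^{(1)}/Z_m$, which tends to $|\langle\psi|\phi\rangle|^2$ as $m\to\infty$. Since $2e^2<15$, part (a) follows.

*(b)* For $m'>m$, the difference $f_m-f_{m'}$ vanishes to order $m$. By Eq. (11), its value at $\zeta=1$ is at most $2\|O\|e^{2w\eta u}u^{-m}$ in modulus, for every $1\le u\le1/\eta$.

Choose $u=1/\eta$ for the first expression in $\beta_m$, and $u=1/(w\eta)$ for the second. If $w\eta>1$, the second follows from the trivial bound $2\|O\|$. Finally let $m'\to\infty$.

*(c)* Let $g(\zeta)=f_m(\sigma(\zeta),\tilde O)$. It is bounded by $e^2\|O\|$ on $|\zeta|\le1/(w\eta)$, so $|g'(0)|\le e^2w\eta\|O\|$. We claim that

$$|g(1)-g(0)-g'(0)|\le3e^2(w\eta)^2\|O\| .$$

If $w\eta\le1$, apply Schwarz's lemma to $g(\zeta)-g(0)-\zeta g'(0)$. Otherwise use $|g(0)|,|g(1)|\le\|O\|$.

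Summing over $O=h_a$ gives a remainder of at most $3e^2\eta^2\Omega$. For $m\ge2$, Eq. (12) shows that the first-order terms sum to

$$2\,\mathrm{Re}\,\langle0|U^\dagger HU\,Q\sum_\ell|v_\ell\rangle,\qquad |v_\ell\rangle=Q(\mathcal D_\ell\omega)|0\rangle .$$

Each $v_\ell$ has norm at most $p_\ell$, is orthogonal to $|0\rangle$, and has excitations only within $S_\ell$. Nonadjacent gates therefore give orthogonal vectors, and $\|\sum_\ell v_\ell\|^2\le\lambda\xi$. Since $\|QU^\dagger HU|0\rangle\|=\Delta H$, Eq. (5) follows. The case $m=\infty$ is a limit. ∎

### C. Local Purification

A marginal can be strongly mixed at its boundary, so Lemma 2 does not apply to it. The following estimate replaces that lemma and allows an arbitrary input state.

**Lemma 3.** *Let $\tau$ be any density matrix. Let each $\mathrm{id}+\mathcal D_\ell$ be a channel supported in $S_\ell$, with $\mathcal D_\ell$ obeying Eq. (2). For a set $W$ of gates, put $\tau[W]=\sum_{F\subseteq W}\mathcal D_F\tau$. For disjoint $T,T'\subseteq W$,*

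$$\Big\|\sum_{T\subseteq F\subseteq W\setminus T'}\mathcal D_F\tau\Big\|_m\le e^{3p(T')}\prod_{\ell\in T}(e^{6\lambda}p_\ell)\ \|\tau[W]\|_m . \tag{13}$$

*Proof.* We first show, by induction on $|W|$, that

$$\|\tau[W\setminus\ell]\|_m\le e^{3p_\ell}\|\tau[W]\|_m\qquad(\ell\in W). \tag{14}$$

Maps of nonadjacent gates commute. Grouping terms by the component containing $\ell$ gives

$$\tau[W]-\tau[W\setminus\ell]=\sum_{G\ni\ell\text{ connected in }W}\mathcal D_G\,\tau[W\setminus N(G)].$$

The induction hypothesis gives $\|\tau[W\setminus N(G)]\|_m\le e^{3\lambda|G|}\|\tau[W\setminus\ell]\|_m$. By Lemma 1, the sum has norm at most $e^{1+3\lambda}p_\ell\|\tau[W\setminus\ell]\|_m$. For $p_\ell\le\lambda\le1/100$ we have $1-e^{1.03}p_\ell\ge e^{-3p_\ell}$, which proves Eq. (14).

In Eq. (13), group the terms by the union $G$ of the components of $F$ that meet $T$. Each group sums to $\mathcal D_G\,\tau[W\setminus(T'\cup N(G))]$. By Eq. (14), its norm is at most

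$$e^{3p(T')}\prod_{\ell\in G}(e^{3\lambda}p_\ell)\,\|\tau[W]\|_m .$$

The set $G\setminus T$ is rooted at $N(T)$. By Lemma 1, summing over it contributes at most $\exp(e^{1+3\lambda}\lambda|T|)\le e^{3\lambda|T|}$. ∎

*Proof of Theorem 2.* It suffices to treat finite $m$.

*Step 1: a common expansion.* Call a gate *outer* if an output qubit outside $X$ can be reached from it, and *inner* otherwise. No inner gate precedes an outer gate on a shared qubit, so the outer gates may be executed first. They do not touch $K_r$, and the inner gates act within $X$. Thus $\rho_X$ results from applying the noisy inner gates to a state $\tau=\omega_{K_r}\otimes\tau'$, where $\tau'$ is some state on $X\setminus K_r$.

Conjugating by the ideal inner circuit, as in Eq. (8), turns $\rho_X$ into $\sigma'=\sum_F\mathcal D'_F\tau$. Here $\mathcal D'_\ell$ is supported in $S_\ell\cap X$, and $\mathcal D'_\ell=0$ for outer gates.

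Every gate in the causal past of $O$, or of a gate at distance at most $r$, acts within $K_r$ and is therefore inner. So $\tilde O$ is the same in both expansions, and $\mathcal D'_\ell=\mathcal D_\ell$ for gates at distance at most $r$.

Define $z'$ and $y'$ using $\mathcal D'_{F_i}\tau$ in place of $\mathcal D_{F_i}\omega$. Suppose $G$ contains only gates at distance at most $r$, and $F$ avoids $R\cup N(G)$. The argument for Eq. (9), with $\tau'$ placed in the class of $F$, gives

$$z'(G\cup F)=z(G)z'(F),\qquad y'(G\cup F)=y(G)z'(F).$$

*Step 2: cancellation.* With $Z=\mathrm{Tr}\,\sigma^m$ and $Z'=\mathrm{Tr}\,\sigma'^m$,

$$ZZ'\,[f_m(\rho,O)-f_m(\rho_X,O)]=\sum_{F,F'}[\,y(F)z'(F')-z(F)y'(F')\,].$$

Let $C$ be the union of the components of $F\cup F'$ that meet $R$. If $|C|\le r$, all its gates have distance at most $r$. The summand then equals

$$[\,y(F\cap C)z(F'\cap C)-z(F\cap C)y(F'\cap C)\,]\;z(F\setminus C)\,z'(F'\setminus C).$$

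Exchanging $F\cap C$ with $F'\cap C$ preserves $C$ and reverses the sign. Hence all terms with $|C|\le r$ cancel.

*Step 3: the remaining terms.* Fix an order on the vertices, and call a vertex *occupied* if it lies in $F\cup F'$. Repeatedly inspect the first uninspected vertex that lies in $R$ or is adjacent to an occupied vertex already found. Stop upon finding $r+1$ occupied vertices, which happens exactly when $|C|>r$.

The occupied vertices found form a set $G$ rooted at $R$. This set determines the entire search, and all inspected vertices lie in $R\cup N(G)$.

Fix $G$, and specify for each of its vertices whether it lies in $F$ only, in $F'$ only, or in both. In each of the two systems, some inspected vertices are now required and the others are forbidden. The forbidden ones have total weight at most $2w\lambda+3\lambda|G|$.

The sum over uninspected vertices is unconstrained, so it can be performed slice by slice. Each slice becomes an operator of the form in Eq. (13). Now apply Hölder's inequality,

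$$|\mathrm{Tr}(\tilde OM_1\cdots M_m)|\le\|O\|\prod_i\|M_i\|_m ,$$

and use $\|\sigma\|_m^m=Z$ and $\|\sigma'\|_m^m=Z'$. After summing over the three choices at each vertex, the contribution of $G$, divided by $ZZ'$, is at most

$$2\|O\|e^{12w\lambda}\prod_{v\in G}e^{18\lambda}\big(2e^{6\lambda}p_v+e^{12\lambda}p_v^2\big)\le2\|O\|e^{12w\lambda}\prod_{v\in G}3p_v .$$

For $1\le u\le1/\eta$, Lemma 1 applies to the weights $3up_v$, because $9u\lambda\le0.36<1/e$. Summing over $|G|=r+1$ gives at most

$$2\|O\|e^{12w\lambda+6euw\lambda}u^{-r-1}\le2\|O\|e^{2w\eta u}u^{-r-1}.$$

Choose $u$ as in the proof of Theorem 1(b). ∎

### D. Incremental Purification

Tomography of a whole buffer costs exponentially in its volume. To prove Theorem 3, we replace the buffer by connected clusters of logarithmic size.

*Proof of Theorem 3.* Normalize $\|O\|=1$ and take $p_0\le16^{-d}/100$. By Theorem 1(b), it suffices to estimate $f_m(\rho,O)$ within $3\epsilon/4$ for some $m=O(\log(1/\epsilon))$.

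*Step 1: an approximate inverse.* For any circuit $V$ with the given layout, the state $\sigma=V^\dagger\rho V$ is the output of a noisy circuit of depth $2d$. The observable $\tilde O=V^\dagger OV$ is supported on a set $A$ of at most $2^dw$ qubits.

Apply Theorem 2 to this longer circuit with $r=O(\log(1/\epsilon))$. It gives a buffer $B\supseteq A$ such that

$$|f_m(\sigma_B,\tilde O)-f_m(\rho,O)|\le\epsilon/4 .$$

The set $B$ depends only on the layout and the support of $O$, and it has $\mathrm{poly}(1/\epsilon)$ qubits.

We need $V$ to satisfy $q_j:=\mathrm{Tr}(\sigma Q_j)\le\delta$ for all $j\in B$, where $Q_j=|1\rangle\langle1|_j$. The constant $\delta$ is fixed below and depends only on $d$. Boundedly many noisy gates influence each $q_j$. For small enough $p_0$, the choice $V=U$ therefore gives $q_j\le\delta/4$.

If $U$ is unknown, note that rounding its gates to a sufficiently fine fixed net gives $q_j\le\delta/2$. Each $q_j$ depends on boundedly many gates of $V$ and on a marginal of $\rho$ of bounded size. Estimate these marginals within $\delta/4$ in trace norm. Then search the net for a circuit whose estimated $q_j$ are all at most $3\delta/4$. A solution exists, and every solution has $q_j\le\delta$.

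On a chain or square lattice, $B$ lies in at most $w$ boxes of side $O(\log(1/\epsilon))$, and the constraints have bounded range. Sweep through the boxes, storing the feasible assignments on a frontier of $O(\log(1/\epsilon))$ gates. This finds a solution in polynomial time. On other layouts, exhaustive search finds one without further measurements.

*Step 2: an expansion in measured quantities.* Call two qubits adjacent if their backward cones in the depth-$2d$ circuit intersect. Neighborhoods have at most $\Delta=16^d$ qubits, and $\sigma$ factorizes over nonadjacent sets. Let $\mathcal R_j$ reset qubit $j$ to $|0\rangle$, and put

$$\kappa_F=\prod_{j\in F}(\mathrm{id}-\mathcal R_j)\,\sigma_F .$$

Expanding $\mathrm{id}=\mathcal R_j+(\mathrm{id}-\mathcal R_j)$ gives $\sigma_Y=\sum_{F\subseteq Y}\kappa_F\otimes\omega$ for every $Y\subseteq B$. The operators $\kappa_F$ also factorize over nonadjacent sets.

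To bound them, choose pairwise nonadjacent qubits $J\subseteq F$ with $|J|\ge|F|/\Delta$. With $P_j=1-Q_j$, every operator $M$ satisfies

$$M=P_jMP_j+Q_jM+P_jMQ_j ,$$

and $\mathrm{id}-\mathcal R_j$ annihilates the first term. In the definition of $\kappa_F$, we may therefore replace $\sigma_F$ by the sum of $Q_{J_1}P_{J_2}\sigma_FQ_{J_2}$ over all partitions $J=J_1\sqcup J_2$. Set subscripts denote products.

By Cauchy–Schwarz and factorization, each of these $2^{|J|}$ terms has trace norm at most $\delta^{|J|/2}$. For $\delta\le1/4$ it follows that

$$\|\kappa_F\|_1\le2^{|F|}(4\delta)^{|J|/2}\le x^{|F|},\qquad x=2(4\delta)^{1/(2\Delta)} .$$

Each $\sigma_Y$ thus has a local expansion whose elements are qubits, with parameters $\lambda'=\Delta x$ and $\eta'=25\lambda'$. The elements meeting $A$ have weight at most $w\lambda'$. Fix $\delta$ so that $4e\Delta\eta'\le1$.

*Step 3: increments.* For $Y\subseteq B\setminus A$, define

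$$I(Y)=\sum_{Y'\subseteq Y}(-1)^{|Y\setminus Y'|}f_m(\sigma_{A\cup Y'},\tilde O),\qquad\text{so that}\qquad f_m(\sigma_B,\tilde O)=\sum_YI(Y). \tag{15}$$

If a component of $Y$ is not adjacent to $A$, its qubits form a tensor factor that cancels from every $f_m$ in the sum. Hence $I(Y)=0$ unless $Y$ is rooted at the neighbors of $A$.

Next replace $\kappa_F$ by $\kappa_F\prod_{j\in F}\zeta_j$. Setting $\zeta_j=0$ puts qubit $j$ in the product state $|0\rangle$. For $j\in Y$, the terms of $I(Y)$ then cancel in pairs. The Taylor series of $I(Y)$ is therefore divisible by $\prod_{j\in Y}\zeta_j$.

Set all $\zeta_j=\zeta$. Lemma 2 and Schwarz's lemma give

$$|I(Y)|\le e^{2w}(2\eta')^{|Y|}\le e^{2w}(2e\Delta)^{-|Y|}.$$

By Lemma 1, $\sum_Y(e\Delta)^{-|Y|}\le e^{|A|}$, where the sum runs over rooted sets. Truncating Eq. (15) to $|Y|\le k$ therefore costs at most $e^{2w+|A|}2^{-k}$ and retains at most $e^{|A|}(e\Delta)^k$ sets. Some $k=O(\log(1/\epsilon))$ gives error $\epsilon/4$ with polynomially many sets. They can be listed by adding one adjacent qubit at a time.

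*Step 4: sampling.* Let $M$ be a density matrix on $s$ qubits, so that $\|M\|_m\ge2^{-s}$. If $\|\hat M-M\|_1\le2^{-s}t$, Hölder's inequality gives

$$|\mathrm{Tr}\,\tilde O(\hat M^m-M^m)|\le[(1+t)^m-1]\,\mathrm{Tr}M^m ,$$

and the same bound holds with $\tilde O=1$. Thus $f_m$ changes by $O(mt)$ when $mt$ is small.

Here $s\le|A|+k$, and there are polynomially many terms. Inverse-polynomial accuracy in each marginal therefore gives total error $\epsilon/4$. Each marginal of $\sigma$ is computed from a marginal of $\rho$ on at most $2^ds=O(\log(1/\epsilon))$ qubits.

A Pauli string on these qubits is measured in each run with probability at least $3^{-2^ds}$. Hoeffding's inequality and a union bound give the stated number of measurements. All matrices involved have polynomial dimension. ∎

### E. Optimality

**Proposition 4.** *For every $n$ and $0<p\le1/400$, there are two noisy depth-one circuits with $\lambda\le4p$ and the same output $\rho$. Their ideal outputs are the ground states of Hamiltonians $H_\pm$ with $\Omega=n$, and:*

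*(a) every density matrix has energy error at least $np^2/4$ for one of $H_\pm$;*

*(b) the unpurified energy error is at least $np/2$;*

*(c) $\mu_1\le(1-p/2)^n$ and $|\langle\psi|\phi\rangle|^2\le e^{-np^2/4}$.*

*Proof.* Let $\sin2\theta=p/(1-p)$ with $0<\theta<\pi/4$. Prepare each qubit in $|\psi_\pm\rangle=\cos\theta|0\rangle\pm\sin\theta|1\rangle$. With probability $p$, replace it by $(|0\rangle\mp|1\rangle)/\sqrt2$. This channel has $p_\ell\le4p$.

Both choices give the Bloch vector $(0,0,\sqrt{1-2p})$. Since $\sin^2\theta\ge p^2/4$, part (c) follows.

Take $H_\pm=\sum_j(1-|\psi_\pm\rangle\langle\psi_\pm|_j)$. Then $H_++H_-\ge2n\sin^2\theta$, which proves (a). The unpurified energy is $np(1+\sin2\theta)/2$, which proves (b). ∎

No procedure that produces a state from $\rho$ alone can therefore improve the order of the term $\eta^2\Omega$ in Eq. (5). The exponent in Theorem 1(a) also has the right order.

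Each qubit in this example can be read as the two paired determinants of a minimal two-electron molecule. For $n>2\ln2/p$ molecules, McWeeny iteration on the full density matrix converges to zero. Theorems 1 and 2 hold for every $n$.

## VI. Discussion

Suppose the trial circuit has fixed depth and prepares the ground state of a Hamiltonian with $\Omega=O(n)$. At gate error rate $p$, the unpurified energy can miss a tolerance $\epsilon$ once $n$ is of order $\epsilon/p$. Equation (7) guarantees that tolerance up to $n$ of order $\epsilon/p^2$. For an approximate eigenstate, the surviving first-order error is controlled by $\Delta H$. The metric $f_\infty(\rho,H)$ is the energy of a physical state, so it never falls below the exact ground state energy.

The results have four main limitations.

- The constants are not optimized. In particular, $p_0$ is very small and the polynomial degree in Theorem 3 grows rapidly with $d$. We make no claim about performance on present hardware.
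- Deep unitary coupled cluster circuits whose cones all overlap have $\lambda=\xi$, and locality gives them no advantage.
- Theorem 3 requires terms of bounded Pauli weight. Theorems 1 and 2 allow long Jordan–Wigner strings, at the price shown in $\Omega$ and $\beta_k(w)$.
- The noise must act locally and independently at each gate.

At fixed depth, ideal local expectation values can be computed classically. This gives the benchmark a reference value at every size, as full configuration interaction does in Ref. [1]. The purified energy is a property of the unknown hardware state, and comparing it with that reference measures the error that survives purification. We claim no quantum computational advantage.

## VII. Conclusion

We have extended the purification step of the two-electron chemistry benchmark to many-electron trial circuits with limited light cones. Its accuracy is governed by the local error rate, even when the circuit contains an extensive number of errors. Local density matrices determine the purified values, and at fixed depth polynomially many single-copy measurements suffice. For eigenstates, the remaining energy error has the optimal quadratic order. It remains open to obtain polynomial classical time for unknown gates on arbitrary layouts, and to treat preparation circuits without strict light cones.
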